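\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}

\title{Measures of maximal entropy on factors of multidimensional full shifts need not be Gibbs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
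The Lanford--Ruelle theorem says that equilibrium measures on subshifts of finite type are Gibbs measures.
Borsato and MacDonald extended it to irreducible sofic shifts in one dimension.
We show that it fails for sofic shifts in every dimension $d\geq 3$, even for strongly irreducible ones.
We give an explicit factor of a full $\ZZ^d$-shift such that
\begin{enumerate*}[label={\arabic*)}]
\item it has a unique measure of maximal entropy;
\item neither this measure nor any other shift-invariant measure is Gibbs for the zero interaction;
\item the measure of maximal entropy is Gibbs for a non-zero single-site interaction.
\end{enumerate*}
The proof combines log-concavity for matroids with a multiscale estimate from the theory of the random field Ising model.
The case $d=2$ remains open.

\medskip
\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}
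\label{sec:intro}

A lattice system with hard constraints has two natural candidates for its most random state:
\begin{enumerate}[label={\rm(\roman*)}]
\item a shift-invariant measure with the largest possible entropy per site, that is, a \emph{measure of maximal entropy};
\item a measure under which, given the configuration outside a finite set, all admissible ways of filling that set are equally likely, that is, a \emph{Gibbs measure for the zero interaction}.
\end{enumerate}
When configurations are weighted by an interaction, these become its equilibrium measures and its Gibbs measures.
The two notions were linked by Dobrushin~\cite{Dob68} and by Lanford and Ruelle~\cite{LanRue69}.
The following version of their results is contained in~\cite[Thm.~1.2]{BGMT20}.

\begin{theorem}
\label{thm:DLR}
Let $X$ be a $\ZZ^d$-subshift and $\Phi$ an absolutely summable interaction on $X$.
\begin{enumerate}[label={\rm(\alph*)}]
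\item\label{thm:DLR:D} \textup{(Dobrushin direction)}\\
If $X$ is strongly irreducible, then all shift-invariant Gibbs measures for $\Phi$ are equilibrium measures for $\Phi$.
\item\label{thm:DLR:LR} \textup{(Lanford--Ruelle direction)}\\
If $X$ is of finite type, then all equilibrium measures for $\Phi$ are Gibbs measures for $\Phi$.
\end{enumerate}
\end{theorem}

\noindent
Definitions are recalled in Section~\S\ref{sec:prelim}.
We ask whether part~\ref{thm:DLR:LR} extends to \emph{sofic} shifts, the factors of subshifts of finite type.
Some irreducibility must be assumed.

\begin{example}[A reducible sofic shift]
\label{ex:reducible}
Let $X\subseteq\{0,1,2\}^\ZZ$ consist of the sequences with at most one~$0$.
Its measure of maximal entropy is the uniform Bernoulli measure on $\{1,2\}^\ZZ$.
A $0$ may be written at the origin of a typical sequence, but has probability zero, so this measure is not Gibbs (see~\cite{Mey13}).
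\end{example}

In one dimension, Borsato and MacDonald~\cite{BorMac20} proved that irreducibility is enough:
on an irreducible sofic shift, the equilibrium measures of a potential with summable variations are exactly its shift-invariant Gibbs measures.
This leaves the problem of whether the Lanford--Ruelle theorem holds for sufficiently mixing multidimensional sofic shifts.
We show that for $d\geq3$ it does not.
It fails already for the zero interaction and for factors of full shifts, which have every mixing property that is inherited by factors.

Fix a positive integer $K$ and put $b=2dK$.
Each site of $\ZZ^d$ has $3b$ \emph{slots}, and each slot is either empty or occupied by a particle.
Thus the alphabet $\Sigma$ consists of the subsets of $\{1,\ldots,3b\}$.
The \emph{charge} of a configuration $y\in\Sigma^{\ZZ^d}$ in a finite set $A$ is
\[
Q_y(A)=\sum_{x\in A}\big(\abs{y_x}-b\big).
\]
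Let $\partial A$ be the set of nearest-neighbor edges with exactly one endpoint in $A$, and define
\begin{equation}
\label{eq:Y}
Y=\big\{y\in\Sigma^{\ZZ^d}:\ \abs{Q_y(A)}\leq K\abs{\partial A}\ \text{ for every finite }A\subseteq\ZZ^d\big\}.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $d\geq3$, and let $K$ be sufficiently large in terms of $d$.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:main:factor} \textup{(Soficity and mixing)}\\
The subshift $Y$ is a factor of a full shift. In particular, it is sofic and strongly irreducible.
\item\label{thm:main:unique} \textup{(Uniqueness)}\\
There is exactly one measure of maximal entropy $\mu$ on $Y$.
\item\label{thm:main:fail} \textup{(Failure of the Lanford--Ruelle theorem)}\\
The measure $\mu$ is not Gibbs for the zero interaction, and neither is any other shift-invariant measure on $Y$.
\end{enumerate}
\end{theorem}

\noindent
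The proof is in Section~\S\ref{sec:proof}.
The constraints force one third of the slots to be occupied.
However, in a $\mu$-typical configuration, most slots can be filled or emptied individually, because one unit of charge can escape to infinity.
The Gibbs property would require each such slot to be occupied with probability one half.
The work lies in showing that the finite sets in~\eqref{eq:Y} seldom block the escape.

We record the closest earlier results and the origin of our tools.
\begin{enumerate}[label=$\bullet$]
\item Meyerovitch~\cite{Mey13} proved that, on any subshift, equilibrium measures satisfy the Gibbs relation for those pairs of patterns that can replace one another in \emph{every} configuration.
Barbieri, G\'omez, Marcus and Taati~\cite{BGMT20} weakened the finite type hypothesis in Theorem~\ref{thm:DLR}\ref{thm:DLR:LR} to the topological Markov property, and proved a version relative to an environment.
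We use the latter in Section~\S\ref{sec:activity}.
\item McGoff and Pavlov~\cite{McGPav17} found another difference between one and several dimensions: factors of multidimensional full shifts can have several measures of maximal entropy.
The ``Gibbs property'' that is shown in~\cite{KulLem20} to fail for certain hereditary shifts is a different notion, a bound on the measures of cylinders.
\item Discrepancy conditions like~\eqref{eq:Y} were studied by Laczkovich~\cite{Lac92}.
We control fluctuations using results of Anari, Oveis Gharan and Vinzant~\cite{AOV21} and of Cryan, Guo and Mousa~\cite{CGM21} on random bases of matroids.
The comparison of volume fluctuations with surface area is the Imry--Ma argument~\cite{ImrMa75}, in the multiscale form due to Chalker~\cite{Cha83} and to Fisher, Fr\"ohlich and Spencer~\cite{FFS84}.
\end{enumerate}

\paragraph{The activity of the measure of maximal entropy.}
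In Example~\ref{ex:reducible}, an admissible local change turns typical configurations into atypical ones.
This does not happen on $Y$, where $\mu$ is a Gibbs measure for a different interaction.
For $\lambda>0$, let $\Phi^\lambda$ be the single-site interaction that gives each particle the weight $\lambda$, called the \emph{activity}.
The zero interaction is~$\Phi^1$.

\begin{theorem}[Selection of an activity]
\label{thm:activity}
In the setting of Theorem~\ref{thm:main}, $\mu$ is the unique equilibrium measure for $\Phi^\lambda$ for every $\lambda>0$.
There is a number $\lambda_*$ such that $\mu$ is Gibbs for $\Phi^{\lambda_*}$, while $\Phi^\lambda$ has no shift-invariant Gibbs measure when $\lambda\neq\lambda_*$.
Moreover, $\abs{\lambda_*-\frac12}\leq C\ee^{-cK}$, where $c,C>0$ depend only on~$d$.
\end{theorem}

\noindent
This is proved in Section~\S\ref{sec:activity}.

\paragraph{Other lattices.}
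The counterexample passes from a subgroup to the ambient group (Section~\S\ref{sec:groups}).

\begin{corollary}[Groups containing $\ZZ^3$]
\label{cor:groups}
Let $\GG$ be a countable amenable group with a subgroup isomorphic to~$\ZZ^3$.
Then there is a factor of a full $\GG$-shift on which no measure of maximal entropy is Gibbs for the zero interaction.
\end{corollary}

We do not settle the case of $\ZZ^2$.
There, volume fluctuations and surface area are of the same order, and our proof of the main estimate, Proposition~\ref{prop:slack}, does not apply.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setting}

A \emph{subshift} is a closed shift-invariant subset of a full shift $\Sigma^{\ZZ^d}$ with $\Sigma$ finite.
It is \emph{of finite type} if it is defined by forbidding finitely many finite patterns.
A \emph{factor} of a subshift is its image under a sliding block code.
A subshift $X$ is \emph{strongly irreducible} if there is an $R$ such that, for all $y,y'\in X$ and all finite sets $U,U'$ at distance greater than $R$, some element of $X$ agrees with $y$ on $U$ and with $y'$ on $U'$.
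Full shifts have this property, and it passes to factors.

We identify a configuration with the set of its occupied slots.
If $\Delta$ is a finite set of slots and $u\subseteq\Delta$, we write $[u]$ for the event $\{y\cap\Delta=u\}$, and $y^u=(y\setminus\Delta)\cup u$ for the result of writing $u$ on $\Delta$.
The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{Gibbs measures and equilibrium measures}

A probability measure $\nu$ on $Y$ is \emph{Gibbs} for $\Phi^\lambda$ if the following holds for every finite set of slots~$\Delta$.
Given $y\setminus\Delta$, the conditional probability of $[u]$ is almost surely proportional to $\lambda^{\abs{u}}$ as $u$ ranges over the subsets of $\Delta$ with $y^u\in Y$.
It is equivalent to require this only when $\Delta$ consists of all the slots of finitely many sites, which is the usual definition.

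An \emph{equilibrium measure} for $\Phi^\lambda$ maximizes $h(\nu)+\log\lambda\int\abs{y_0}\,\mathrm{d}\nu$ among the shift-invariant measures on~$Y$, where $h(\nu)$ is the entropy per site.
Applying~\eqref{eq:Y} to large cubes gives $\int\abs{y_0}\,\mathrm{d}\nu=b$ for every such~$\nu$.
Hence, for every $\lambda>0$,
\begin{equation}
\label{eq:same-equilibria}
\text{the equilibrium measures for $\Phi^\lambda$ are the measures of maximal entropy.}
\end{equation}

We will need the following special case of the relative Lanford--Ruelle theorem~\cite[Thm.~1.2(b)]{BGMT20}.

\begin{proposition}[Independent switches]
\label{prop:relative}
Let a group $\LL\cong\ZZ^d$ act measurably on a standard Borel space~$\Theta$, and let $\theta\mapsto\Fr(\theta)\subseteq\LL$ be measurable and equivariant.
Let
\[
\Omega=\big\{(\theta,\xi)\in\Theta\times\{0,1\}^\LL:\ \xi_z=0\text{ for all }z\notin\Fr(\theta)\big\}.
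\]
Suppose that an invariant measure on $\Omega$ maximizes the entropy relative to $\Theta$ among the invariant measures with the same marginal on $\Theta$.
Then, almost surely on $\{0\in\Fr(\theta)\}$, the conditional distribution of $\xi_0$ given $\theta$ and $(\xi_z)_{z\neq0}$ is uniform on $\{0,1\}$.
\end{proposition}

\subsection{Solid sets}

Call a finite non-empty set $A\subseteq\ZZ^d$ \emph{solid} if both $A$ and its complement are connected.
A solid set has $\ell^\infty$-diameter at most $\abs{\partial A}$, since every coordinate hyperplane that meets $A$ contains an edge of~$\partial A$.
Declare two edges to be neighbors if they lie on a common unit square.
The boundary of a solid set is a minimal cutset, and unit squares generate the cycle space of $\ZZ^d$.
By~\cite[Lem.~1]{Tim13}, it follows that
\begin{equation}
\label{eq:connected}
\text{$\partial A$ is connected whenever $A$ is solid.}
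\end{equation}

\begin{lemma}[Reduction to solid sets]
\label{lem:solid}
A configuration $y$ is in $Y$ if and only if $\abs{Q_y(A)}\leq K\abs{\partial A}$ for every solid set $A$.
\end{lemma}

\begin{proof}
Charge and boundary size are additive over connected components, so it is enough to deduce the inequality for a finite connected set $A$.
Let $H_1,\ldots,H_m$ be the finite components of its complement and $A'=A\cup H_1\cup\cdots\cup H_m$.
The sets $A',H_1,\ldots,H_m$ are solid, their boundaries partition $\partial A$, and $Q_y(A)=Q_y(A')-\sum_iQ_y(H_i)$.
\end{proof}

\subsection{Random bases of matroids}

\begin{theorem}[Log-concavity and concentration]
\label{thm:matroid}
Let $\mathcal B$ be the set of bases of a finite matroid of rank $r$, and let $\pi$ be the uniform distribution on $\mathcal B$.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:matroid:lc} \textup{(\cite{AOV21})} The polynomial $\sum_{B\in\mathcal B}\prod_{s\in B}z_s$ is log-concave on the positive orthant.
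\item\label{thm:matroid:conc} \textup{(\cite{CGM21})} Suppose that $S\colon\mathcal B\to\mathbb R$ satisfies $\abs{S(B)-S(B')}\leq L$ whenever $\abs{B\triangle B'}=2$.
Then $\pi\big(\abs{S-\pi(S)}\geq a\big)\leq2\exp\big(-a^2/(2rL^2)\big)$ for all $a\geq0$.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{The subshift is a factor of a full shift}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:factor}]
By a \emph{flow} we mean a map $F\colon\ZZ^d\to\{-K,\ldots,K\}^d$.
Its divergence is $\dv F(x)=\sum_{i=1}^d\big(F_i(x)-F_i(x-e_i)\big)$, and $\abs{\dv F(x)}\leq2dK=b$.
Consider the full shift whose configurations consist of a flow $F$ and a permutation $\sigma_x$ of $\{1,\ldots,3b\}$ at each site.
Define a sliding block code by
\[
y_x=\big\{\sigma_x(j):1\leq j\leq b+\dv F(x)\big\}.
\]
Then $Q_y(A)$ is the flux of $F$ through $\partial A$, so $y\in Y$.

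Conversely, let $y\in Y$.
Take a box $\Lambda$ and merge its complement into one vertex.
By the integral max-flow min-cut theorem, the inequalities $\abs{Q_y(A)}\leq K\abs{\partial A}$ for $A\subseteq\Lambda$ give a flow with $\dv F(x)=\abs{y_x}-b$ for all $x\in\Lambda$.
By compactness, one flow satisfies this at all sites.
Choosing the permutations accordingly, we obtain a preimage of $y$.
\end{proof}

\subsection{The measure of maximal entropy is unique}

For $n\geq3$, identify the box $\Lambda_n=\{0,\ldots,n-1\}^d$ with the torus $\TT_n=(\ZZ/n\ZZ)^d$, and write $\partial_\TT A$ for the edge boundary in the torus.
For $A\subseteq\Lambda_n$ we have
\begin{equation}
\label{eq:two-boundaries}
\abs{\partial_\TT A}\leq\abs{\partial A}\leq\abs{\partial_\TT A}+2dn^{d-1}.
\end{equation}
Let $\mathcal L_n$ be the set of restrictions to $\Lambda_n$ of elements of $Y$.
Let $\mathcal B_n$ be the set of patterns $w$ on $\TT_n$ such that $\abs{Q_w(A)}\leq K\abs{\partial_\TT A}$ for all $A\subseteq\TT_n$, and let $\pi_n$ be the uniform distribution on $\mathcal B_n$.
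By periodic extension, we also regard $\pi_n$ as a shift-invariant measure on $\Sigma^{\ZZ^d}$.

\begin{lemma}[The torus model]
\label{lem:torus}
The family $\mathcal B_n$ is the set of bases of a matroid of rank $bn^d$.
Moreover, $\mathcal B_n\subseteq\mathcal L_n$, and every element of $\mathcal L_n$ differs from some element of $\mathcal B_n$ in at most $6dKn^{d-1}$ slots.
\end{lemma}

\begin{proof}
The matroid comes from the standard construction for submodular functions.
Write $\widehat A$ for the set of slots at the sites of $A$, and let $g(A)=b\abs A+K\abs{\partial_\TT A}$.
This function is submodular and takes non-negative integer values.
Call a set of slots $I$ \emph{independent} if $\abs{I\cap\widehat A}\leq g(A)$ for all $A$, and call $A$ \emph{tight} for $I$ if equality holds.
By submodularity, the union $T$ of all tight sets of an independent set is tight.

Let $w$ be any set of slots and $I$ a maximal independent subset of $w$.
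Then $w\setminus I\subseteq\widehat T$, because a slot outside $\widehat T$ could be added to $I$.
Therefore
\begin{equation}
\label{eq:rank}
\abs I=g(T)+\abs{w\setminus\widehat T}
\qquad\text{and}\qquad
\abs{w\setminus I}=Q_w(T)-K\abs{\partial_\TT T}.
\end{equation}
No independent subset of $w$ has more than $g(T)+\abs{w\setminus\widehat T}$ elements.
So all maximal independent subsets of $w$ have the same size, and we have a matroid.
Its rank is $bn^d$, since $g(\TT_n)=bn^d$ and any set with $b$ slots at each site is independent.
Its bases are the sets $w$ with $Q_w(\TT_n)=0$ and $Q_w(A)\leq K\abs{\partial_\TT A}$ for all~$A$.
Passing to the complement of $A$ shows that these are the elements of $\mathcal B_n$.

Given $w\in\mathcal B_n$, extend it to a configuration $y$ with $b$ particles at each site outside $\Lambda_n$.
Intersecting a finite set with a box does not increase its edge boundary, as one sees by counting along coordinate lines.
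Hence $\abs{Q_y(A)}=\abs{Q_w(A\cap\Lambda_n)}\leq K\abs{\partial A}$ by~\eqref{eq:two-boundaries}, and $w\in\mathcal L_n$.

Finally, let $w\in\mathcal L_n$ and $D=2dKn^{d-1}$.
By~\eqref{eq:two-boundaries} and~\eqref{eq:rank}, removing at most $D$ slots from $w$ leaves an independent set $I$.
Since $\abs w\geq bn^d-D$, adding at most $2D$ slots to $I$ gives a basis.
\end{proof}

Theorem~\ref{thm:main}\ref{thm:main:unique} is contained in the next statement.

\begin{proposition}[Convergence of the torus measures]
\label{prop:unique}
There is a unique measure of maximal entropy $\mu$ on $Y$.
It is ergodic, and $\pi_n\to\mu$ weakly.
\end{proposition}

\begin{proof}
Measures of maximal entropy exist and are mixtures of ergodic ones.
So it suffices to show that $\pi_n\to\nu$ for every ergodic measure of maximal entropy $\nu$.
Let $h=h(\nu)$, so that $\log\abs{\mathcal L_n}=(h+o(1))n^d$ by the variational principle.

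Fix a local function $f$ and $\varepsilon>0$.
For a pattern $w$ on $\TT_n$, let $S_n(w)$ be the sum of $f$ over the $n^d$ translates of its periodic extension.
Let $W_n$ be the set of $w\in\mathcal L_n$ with $\abs{n^{-d}S_n(w)-\nu(f)}\leq\varepsilon$.
By the ergodic theorem, $\nu(y_{\Lambda_n}\in W_n)\to1$.
Consequently, the Shannon entropy of $y_{\Lambda_n}$ satisfies
\[
hn^d\leq H_\nu(y_{\Lambda_n})\leq\log\abs{W_n}+o(n^d).
\]
Map each element of $W_n$ to a nearby element of $\mathcal B_n$, as in Lemma~\ref{lem:torus}.
This map changes $S_n$ by $O(n^{d-1})$, and its fibers have size $\exp O(n^{d-1}\log n)$.
Since $\abs{\mathcal B_n}\leq\abs{\mathcal L_n}$, we get
\[
\pi_n\big(\abs{n^{-d}S_n-\nu(f)}\leq2\varepsilon\big)\geq\ee^{-o(n^d)}.
\]
On the other hand, moving one particle changes $S_n$ by a bounded amount.
By Theorem~\ref{thm:matroid}\ref{thm:matroid:conc}, there is a $\gamma>0$ independent of $n$ such that
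\[
\pi_n\big(\abs{n^{-d}S_n-\pi_n(f)}\geq\varepsilon\big)\leq2\ee^{-\gamma n^d}.
\]
For large $n$, the two bounds force $\abs{\pi_n(f)-\nu(f)}\leq3\varepsilon$.
\end{proof}

\subsection{Finite sets are rarely saturated}

\begin{lemma}[Charge fluctuations]
\label{lem:gauss}
Under $\mu$, each slot is occupied with probability $\frac13$.
For all distinct finite sets $A,B\subseteq\ZZ^d$ and all $a\geq0$,
\[
\mu\big(\abs{Q_y(A)-Q_y(B)}\geq a\big)\leq2\exp\Big(-\frac{a^2}{4b\abs{A\triangle B}}\Big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:unique}, it is enough to prove both claims for $\pi_n$ with $n$ large.
The first holds by symmetry.
By Theorem~\ref{thm:matroid}\ref{thm:matroid:lc}, the logarithm of the generating function of $\pi_n$ lies below its tangent plane at $(1,\ldots,1)$:
\[
\log\pi_n\Big(\prod_{s\in y}z_s\Big)\leq\frac13\sum_s(z_s-1).
\]
Let $\chi=\mathbf 1_A-\mathbf 1_B$ and $N=\abs{A\triangle B}$, and put $z_s=\ee^{t\chi(x)}$ for each of the $3b$ slots $s$ at $x$.
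For $\abs t\leq1$ this gives
\[
\log\pi_n\big(\ee^{t(Q_y(A)-Q_y(B))}\big)\leq b\sum_x\big(\ee^{t\chi(x)}-1-t\chi(x)\big)\leq bNt^2.
\]
If $a\leq2bN$, apply Markov's inequality with $t=\pm a/(2bN)$.
If $a>2bN$, the event is empty.
\end{proof}

There are too many solid sets for a direct union bound, so we approximate them on successive scales.
Let $\mathcal A_n$ be the family of solid sets $A$ with $0\in A$ and $\abs{\partial A}=n$.
For $k\geq0$, let $A_k$ be the union of the dyadic cubes of side $2^k$ that have at least half of their sites in $A$.
In particular, $A_0=A$.
The following lemma goes back to~\cite{Cha83,FFS84}; a proof is included in Appendix~\S\ref{apx:coarse}.

\begin{lemma}[Coarse graining]
\label{lem:coarse}
Let $m_k=\lfloor16dn\,2^{-k(d-1)}\rfloor$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $A\in\mathcal A_n$, we have $\abs{A_k\triangle A_{k+1}}\leq12\cdot2^kn$, and $A_k=\varnothing$ if $m_k=0$.
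\item As $A$ ranges over $\mathcal A_n$, the set $A_k$ takes at most $\exp\big(C(k+1)m_k\big)$ values.
\end{enumerate}
\end{lemma}

Call a solid set $A$ \emph{strained} in $y$ if $\abs{Q_y(A)}\geq\frac K2\abs{\partial A}$.

\begin{proposition}[Strained sets are rare]
\label{prop:slack}
If $d\geq3$ and $K$ is sufficiently large, then for every $n$,
\[
\mu\big(\text{some }A\in\mathcal A_n\text{ is strained}\big)\leq C\exp\big(-cKn^{1/3}\big).
\]
\end{proposition}

\begin{proof}
For $A\in\mathcal A_n$ we have $Q_y(A)=\sum_k\big(Q_y(A_k)-Q_y(A_{k+1})\big)$, where the sum is over the $k\geq0$ with $m_k\geq1$.
Since $\sum_k(k+1)^{-2}<2$, if $A$ is strained then for one such $k$,
\begin{equation}
\label{eq:increment}
\abs{Q_y(A_k)-Q_y(A_{k+1})}\geq\frac{Kn}{4(k+1)^2}.
\end{equation}
Recall that $b=2dK$.
By Lemmas~\ref{lem:gauss} and~\ref{lem:coarse}, a given pair $(A_k,A_{k+1})$ satisfies~\eqref{eq:increment} with probability at most $2\ee^{-2\alpha_k}$, where
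\[
\alpha_k=\frac{cKn}{(k+1)^4\,2^k}.
\]
As $d\geq3$, we have $m_k\leq16dn\,4^{-k}$, so the number of such pairs is at most $\exp\big(C(k+1)n\,4^{-k}\big)$.
The sequence $(k+1)^52^{-k}$ is bounded.
Hence, once $K$ is large in terms of $d$, the number of pairs is at most $\ee^{\alpha_k}$ for all $k$ and $n$.
The probability in the statement is then at most $\sum_k2\ee^{-\alpha_k}$.
Every $k$ in this sum satisfies $4^k\leq16dn$.
So there are at most $C\log(n+1)$ terms, and in each of them $(k+1)^42^k\leq Cn^{2/3}$.
The claim follows.
\end{proof}

Summing over $n$ and using shift invariance, we obtain
\begin{equation}
\label{eq:tail}
\mu\big(\text{some strained set $A$ with $\abs{\partial A}\geq R$ meets $\Lambda$}\big)\leq C\abs\Lambda\exp\big(-cKR^{1/3}\big)
\end{equation}
for every finite set $\Lambda\subseteq\ZZ^d$ and every $R\geq1$.

\subsection{The measure of maximal entropy is not Gibbs}
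\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:fail}]
For a slot $s$, let $G_s$ be the event that both $y\cup\{s\}$ and $y\setminus\{s\}$ are in $Y$.
It does not depend on the state of $s$.
Changing that state alters the charge of a set by $1$ if the set contains the site of $s$, and by $0$ otherwise.
So, by Lemma~\ref{lem:solid}, a configuration $y\in Y$ is in $G_s$ whenever no strained set contains this site.
By~\eqref{eq:tail}, we have $\mu(G_s)\geq1-C\ee^{-cK}$.
Since $\mu(s\in y)=\frac13$, the number $p=\mu(s\in y\mid G_s)$ satisfies
\begin{equation}
\label{eq:p}
\abs{p-\tfrac13}\leq C\ee^{-cK}.
\end{equation}
We take $K$ so large that $0<p<\frac12$, and define $\lambda_*=p/(1-p)$.
Then $\lambda_*<1$.

Suppose that $\nu$ is a shift-invariant Gibbs measure for $\Phi^\lambda$.
Since $Y$ is strongly irreducible, Theorem~\ref{thm:DLR}\ref{thm:DLR:D} and~\eqref{eq:same-equilibria} show that $\nu$ has maximal entropy, so $\nu=\mu$.
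The Gibbs property for $\Delta=\{s\}$ then gives $p=\lambda/(1+\lambda)$, that is, $\lambda=\lambda_*$.
In particular, no shift-invariant measure is Gibbs for $\Phi^1$.
\end{proof}

\section{The activity of the measure of maximal entropy}
\label{sec:activity}

By~\eqref{eq:same-equilibria}, \eqref{eq:p} and the last paragraph of Section~\S\ref{sec:fail}, the only part of Theorem~\ref{thm:activity} left to prove is that $\mu$ is Gibbs for $\Phi^{\lambda_*}$.
Let $\Delta$ be a finite set of slots and $u,v\subseteq\Delta$.
Let $G_{u,v}$ be the event that $y^u$ and $y^v$ are both in~$Y$.
We must show that
\begin{equation}
\label{eq:conformal}
\mu\big([v]\cap E\cap G_{u,v}\big)=\lambda_*^{\abs v-\abs u}\,\mu\big([u]\cap E\cap G_{u,v}\big)
\end{equation}
for every cylinder $E$ that depends only on slots outside $\Delta$.

We first treat changes that preserve the number of particles.
Unlike the others, they can be made simultaneously at a positive density of places.

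\begin{lemma}[Neutral changes]
\label{lem:neutral}
Identity~\eqref{eq:conformal} holds when $\abs u=\abs v$.
\end{lemma}

\begin{proof}
We may assume that $u\neq v$.
Let $\Lambda$ be a cube centered at the origin that contains the sites of $\Delta$.
Let $\LL=\ell\ZZ^d$, where $\ell$ is large in terms of $\Lambda$, $\Delta$ and $K$.
If $y$ shows $u$ or $v$ on $\Delta+z$, where $z\in\LL$, then \emph{switching at $z$} means replacing one of these patterns by the other.
Let $\bar y$ be obtained from $y$ by replacing $v$ with $u$ at every $z\in\LL$ where it occurs.
This configuration need not be in $Y$.

Say that a solid set $A$ \emph{cuts} $z\in\LL$ if $\Lambda+z$ meets both $A$ and its complement.
Switching at $z$ changes the charge of $A$ by at most $\abs\Delta$, and leaves it unchanged unless $A$ cuts $z$.
Suppose that $A$ cuts exactly $j\geq2$ points.
By~\eqref{eq:connected}, the boundary $\partial A$ has at least $c\ell$ edges within distance $\ell/3$ of each of them, so $\abs{\partial A}\geq cj\ell$.
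For large $\ell$, every such $A$ therefore satisfies
\begin{equation}
\label{eq:many-switches}
\abs{Q_y(A)-Q_{\bar y}(A)}\leq j\abs\Delta\leq\tfrac K4\abs{\partial A}
\qquad\text{for all }y\in\Sigma^{\ZZ^d}.
\end{equation}

Call $z\in\LL$ \emph{free} for $y$ if
\begin{enumerate}[label={\rm(\roman*)}]
\item $y$ shows $u$ or $v$ on $\Delta+z$;
\item for every solid $A$ that cuts $z$ and no other point, the inequality in~\eqref{eq:Y} holds both before and after switching at $z$;
\item for every solid $A$ that cuts $z$ and some other point, $\abs{Q_{\bar y}(A)}\leq\frac{3K}4\abs{\partial A}$.
\end{enumerate}
The set $\Fr(y)$ of free points is measurable and $\LL$-equivariant, and it depends only on $\bar y$.

If $y\in Y$, then switching at any set of free points gives an element of $Y$.
To see this, apply Lemma~\ref{lem:solid}.
A solid set that cuts no free point keeps its charge.
A solid set that cuts a free point and no other point is covered by~(ii).
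The remaining solid sets are covered by~(iii) and~\eqref{eq:many-switches}.

Let $\Theta$ be the Borel set of those $\theta\in Y$ that show $u$ at all their free points, and let $\Omega$ be as in Proposition~\ref{prop:relative}.
Switching $\theta$ at the points where $\xi_z=1$ defines an $\LL$-equivariant Borel bijection $\Omega\to Y$, by which we identify these spaces.
The measure $\mu$ has maximal entropy for the action of $\LL$, because passing to $\LL$ multiplies both $h(\mu)$ and the topological entropy by $\ell^d$.
The entropy of an invariant measure on $\Omega$ is the entropy of its marginal on $\Theta$ plus its entropy relative to~$\Theta$.
So $\mu$ satisfies the hypothesis of Proposition~\ref{prop:relative}.
Since $E$ is determined by $\theta$ and $(\xi_z)_{z\neq0}$, we conclude that
\begin{equation}
\label{eq:free}
\mu\big([v]\cap E\cap\{0\in\Fr(y)\}\big)=\mu\big([u]\cap E\cap\{0\in\Fr(y)\}\big).
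\end{equation}

If $0$ is free for $y\in Y$, then $y\in G_{u,v}$.
Conversely, if $y\in([u]\cup[v])\cap G_{u,v}$, then (i) and~(ii) hold at~$0$.
If (iii) fails, then by~\eqref{eq:many-switches} some strained set $A$ with $\abs{\partial A}\geq c\ell$ meets $\Lambda$.
By~\eqref{eq:tail}, the probability of this tends to $0$ as $\ell\to\infty$.
Thus~\eqref{eq:conformal} is the limit of~\eqref{eq:free}.
\end{proof}

We now trade one particle with a distant slot, as in the usual passage from canonical to grand canonical Gibbs measures (see~\cite{Geo79}).

\begin{proof}[Proof of Theorem~\ref{thm:activity}]
By symmetry in $u$ and $v$, it suffices to prove~\eqref{eq:conformal} when $j=\abs v-\abs u\geq0$.
We use induction on $j$, for all $\Delta$ at once.
The case $j=0$ is Lemma~\ref{lem:neutral}.

Let $j\geq1$.
Let $\Lambda$ be the set of sites of $\Delta$, and let $s$ be the slot used to define $p$, translated to a distant site~$z$.
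The subsets $u'=u\cup\{s\}$ and $v'=v$ of $\Delta'=\Delta\cup\{s\}$ satisfy $\abs{v'}-\abs{u'}=j-1$.
For $z$ far enough, $E$ does not depend on $s$, and the induction hypothesis gives
\begin{equation}
\label{eq:induction}
\mu\big([v]\cap E\cap\{s\notin y\}\cap G_{u',v'}\big)
=\lambda_*^{j-1}\,\mu\big([u]\cap E\cap\{s\in y\}\cap G_{u',v'}\big).
\end{equation}
We claim that
\begin{equation}
\label{eq:decouple}
\mu\big(G_{u',v'}\,\triangle\,(G_{u,v}\cap G_s)\big)\to0\qquad\text{as }z\to\infty.
\end{equation}
Fix $R\geq2\abs{\Delta'}$, and take $z$ at $\ell^\infty$-distance greater than $R$ from $\Lambda$.
Let $y\in Y$ be such that no strained set $A$ with $\abs{\partial A}\geq R$ meets $\Lambda\cup\{z\}$.
Then no change of $y$ on $\Delta'$ can violate the inequality of a solid set with $\abs{\partial A}\geq R$.
A solid set with $\abs{\partial A}<R$ cannot meet both $\Lambda$ and $\{z\}$.
Hence a change on $\Delta'$ keeps $y$ in $Y$ if and only if its part on $\Delta$ and its part on $\{s\}$ each do so separately.
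For such $y$, the events $G_{u',v'}$ and $G_{u,v}\cap G_s$ agree.
By~\eqref{eq:tail}, the probability of the excluded configurations tends to $0$ as $R\to\infty$, uniformly in $z$.
This proves~\eqref{eq:decouple}.

Insert~\eqref{eq:decouple} into~\eqref{eq:induction} and average over $z$ in a large box.
Since $\mu$ is ergodic, in the limit we get
\[
\mu\big([v]\cap E\cap G_{u,v}\big)\,(1-p)\,\mu(G_s)
=\lambda_*^{j-1}\,\mu\big([u]\cap E\cap G_{u,v}\big)\,p\,\mu(G_s).
\]
As $\lambda_*=p/(1-p)$, this is~\eqref{eq:conformal}.
\end{proof}

\section{Groups containing \texorpdfstring{$\ZZ^3$}{Z3}}
\label{sec:groups}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $\HH\leq\GG$ be isomorphic to $\ZZ^3$, and let $Y\subseteq\Sigma^\HH$ be given by Theorem~\ref{thm:main}.
Define
\[
\widetilde Y=\big\{y\in\Sigma^\GG:\ (y_{gh})_{h\in\HH}\in Y\text{ for every }g\in\GG\big\}.
\]
Applying the code of Theorem~\ref{thm:main}\ref{thm:main:factor} on each coset shows that $\widetilde Y$ is a factor of a full $\GG$-shift.

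Suppose that $\nu$ is a $\GG$-invariant Gibbs measure on $\widetilde Y$ for the zero interaction.
For a finite set $\Lambda\subseteq\HH$, the conditional distribution of $y_\Lambda$ given $y_{\GG\setminus\Lambda}$ is uniform on the patterns that complete $y_{\HH\setminus\Lambda}$ to an element of~$Y$.
Hence the marginal of $\nu$ on $\HH$ is a shift-invariant Gibbs measure on $Y$ for the zero interaction.
This contradicts Theorem~\ref{thm:main}\ref{thm:main:fail}.
So no invariant measure on $\widetilde Y$, and in particular none of its measures of maximal entropy, is Gibbs for the zero interaction.
\end{proof}

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:coarse}}
\label{apx:coarse}

Let $B$ be a box whose sides have length at most $2^{k+1}$, and let $e(B)$ be the number of edges of $\partial A$ inside~$B$.
Join each ordered pair of sites of $B$ by the path that corrects the coordinates one after another.
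Each edge is used by at most $2^{k+1}\abs B$ paths, and each path from $A$ to its complement uses an edge of $\partial A$.
Thus $\abs{A\cap B}\,\abs{B\setminus A}\leq2^{k+1}\abs B\,e(B)$, and so
\begin{equation}
\label{eq:poincare}
\min\big\{\abs{A\cap B},\abs{B\setminus A}\big\}\leq4\cdot2^k\,e(B).
\end{equation}
Summing over the dyadic cubes of side $2^k$ gives $\abs{A\triangle A_k}\leq4\cdot2^kn$.
Hence $\abs{A_k\triangle A_{k+1}}\leq12\cdot2^kn$.

A \emph{face} of $A_k$ is an ordered pair of adjacent dyadic cubes of side $2^k$, the first inside $A_k$ and the second outside.
Their union $B$ has at least $2^{kd}/2$ sites in $A$ and at least $2^{kd}/2$ sites outside $A$.
So $e(B)\geq2^{k(d-1)}/8$ by~\eqref{eq:poincare}.
An edge lies in at most $2d$ such unions, so $A_k$ has at most $m_k$ faces.
A finite union of dyadic cubes is determined by its faces, and is empty if it has none.
This proves~(i), and~(ii) when $m_k=0$.

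Now let $m=m_k\geq1$ and suppose that $A_k\neq\varnothing$.
For each face, choose an edge of $\partial A$ in the union of its two cubes, and record the lower endpoint of that edge.
The recorded site determines the face up to $4d^2$ possibilities.
By~\eqref{eq:connected}, we can list the recorded sites in the order of a depth-first traversal of $\partial A$, so that the $\ell^1$-distances between consecutive sites add up to at most $4n$.
The first site is within $\ell^1$-distance $2dn$ of the origin.
After repeating the last entry if necessary, the list is described by $m$ vectors in $\ZZ^d$ of total $\ell^1$-norm at most $(2d+4)n$.
The number of possible sets $A_k$ is therefore at most
\[
1+(4d^2)^m\,2^{dm}\binom{(2d+4)n+dm}{dm}\leq\exp\big(C(k+1)m\big),
\]
where we used $\binom Nr\leq(\ee N/r)^r$ and $n/m\leq2^{k(d-1)}$.
This proves~(ii).
\qed

\end{document}
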